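\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\tS{\widetilde{S}}
\newcommand\tV{\widetilde{V}}
\newcommand\eps{\varepsilon}

\newcommand\acd{\operatorname{acd}}
\newcommand\an{\operatorname{an}}
\newcommand\cd{\operatorname{cd}}
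\newcommand\df{\operatorname{def}}

\title{The cohomological dimension of a Stein variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth complex variety of dimension $n$, which is the
complement of a nef divisor in a projective variety. We show that
the cohomological dimensions $c$ of $Y$ and $a$ of the associated
complex manifold satisfy $a \leq c \leq (n+a)/2$, and that there are
no other constraints. In particular, $c \leq n/2$ if $Y$ is Stein.
This rests on a formula for $c$ in terms of intersection numbers.
Without the nefness assumption, we obtain $c \leq n-2$ for all smooth
quasi-projective Stein varieties of dimension $n \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A complex algebraic variety $Y$ has two cohomological dimensions.
The algebraic one, $\cd(Y)$, is the smallest integer $c \geq 0$ such that
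$H^i(Y,\cF) = 0$ for all $i > c$ and all coherent sheaves $\cF$.
The analytic one, $\acd(Y)$, is defined in the same way from the coherent
analytic sheaves on the complex space $Y^{\an}$. By theorems of Cartan
and Serre, $\cd(Y) = 0$ if and only if $Y$ is affine, and
$\acd(Y) = 0$ if and only if $Y^{\an}$ is Stein. In the latter case,
we say that $Y$ is a \emph{Stein variety}.

\medskip

The two numbers agree for affine varieties and for projective varieties,
but not in general. In Serre's example (see~\cite[Chap.~VI, \S 3]{Ha}),
$Y$ is the universal vector extension of an elliptic curve. It is
biholomorphic to $(\bC^*)^2$, while $\cd(Y) = 1$. The powers of this
surface are Stein varieties whose cohomological dimension is half their
dimension. The problem of comparing $\cd$ and $\acd$ goes back to
Hartshorne's book~[loc.~cit.], and it has two sides. Is it always true
that $\acd(Y) \leq \cd(Y)$? And how large can $\cd(Y)$ be when
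$\acd(Y)$ is given, for instance when $Y$ is Stein? To our knowledge,
both questions are open.

\medskip

We say that $Y$ has a \emph{nef boundary} if $Y = X \setminus D$, where
$X$ is a projective variety and $D$ is an effective Cartier divisor which
is nef. This holds for affine varieties, for Serre's example, and more
generally for the torsors over a projective variety under a vector bundle
with nef dual. For these varieties, we answer both questions:

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth variety of dimension $n$ having a nef boundary. Then
\[ \acd(Y) \leq \cd(Y) \leq \frac{n + \acd(Y)}{2}. \]
In particular, if $Y$ is Stein, then $\cd(Y) \leq n/2$.

Conversely, for any integers $0 \leq a \leq c \leq (n+a)/2$, there is
such a variety $Y$ with $\acd(Y) = a$ and $\cd(Y) = c$.
\end{theorem}

This is deduced from a numerical formula for $\cd(Y)$. For a subvariety
$S \subset X$, denote by $\nu(S)$ the numerical dimension of $D\vert_S$.

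\begin{theorem}\label{thm:num}
Let $X$ be a projective variety, $D$ a nef effective Cartier divisor,
and $Y = X \setminus D$. Then
\[ \cd(Y) = \max_S \, (\dim(S) - \nu(S)), \]
where $S$ runs over the subvarieties of $X$ that meet $Y$. This is also
the smallest integer $q$ for which there exist ample effective divisors
$H_1, \ldots, H_q$ on $X$ with $Y \cap H_1 \cap \cdots \cap H_q$ affine.
Moreover, $Y^{\an}$ is a union of $\cd(Y) + 1$ Stein open subsets.
\end{theorem}

When $D$ is semi-ample, $Y$ is proper over an affine variety and the
above maximum is the largest dimension of a fiber. This case is classical,
and close to Sommese's theory of $k$-ample divisors~\cite{So}. The case
of surfaces follows from the work of Goodman~\cite{Go}. For an arbitrary
nef divisor there is no fibration to work with: in Serre's example, $Y$ has
no complete curve and no non-constant regular function.
Among the known restrictions on Stein varieties, the closest to ours
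are due to Ohsawa~\cite{Oh}, who excludes boundaries with topologically
trivial normal bundle in dimension at least $3$, and to H\"oring and
Peternell~\cite{HP}, who show that a smooth boundary has pseudo-effective
normal bundle. Criteria for a Stein variety to be affine are given
in~\cite{Ne, Zh}.

\medskip

The main step in the proof of Theorem~\ref{thm:num} is a Bertini theorem:
if the maximum of $\dim(S) - \nu(S)$ is positive, then it drops on a very
general hypersurface of large degree (Proposition~\ref{prop:ber}).
For this, we show that the minimal subvarieties where the maximum is
attained form countably many families of dimension less than $\dim(X)$,
as the components of the fibers of a morphism would. The use of positivity
on a complete intersection to obtain vanishing in high degrees
appears in the work of K\"uronya~\cite{Ku}.

\medskip

The lower bound for $\cd(Y)$ is proved by reduction to positive
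characteristic (Proposition~\ref{prop:low}). It combines the Frobenius
technique of Arapura~\cite{Ar} and Totaro~\cite{To} with an elementary
form of the algebraic Morse inequalities (see~\cite{An}). The factor $1/2$
in Theorem~\ref{thm:main} is of topological origin: a variety with a nef
boundary has non-zero rational cohomology in degree $2 \cd(Y)$.

\medskip

We do not know whether Theorem~\ref{thm:main} holds for arbitrary
boundaries. In that generality, we only show that \emph{a smooth
quasi-projective Stein variety of dimension $n \geq 3$ has cohomological
dimension at most $n-2$} (Theorem~\ref{thm:gen}). This gives the sharp
bound $\cd(Y) \leq n/2$ in dimensions $n \leq 4$.

\medskip

Section~\ref{sec:nef} contains the facts on nef divisors that we need.
The upper bounds for the cohomological dimensions are obtained in
Section~\ref{sec:red}, and the non-vanishing results in
Section~\ref{sec:low}. The theorems are proved in Section~\ref{sec:fin}.

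\section{Nef divisors}
\label{sec:nef}

We work over $\bC$, except in part of Section~\ref{sec:low}. Varieties are
irreducible and reduced, subvarieties are closed, and divisors are Cartier.
The cohomological dimension of a closed subset of a variety does not depend
on its scheme structure; we set $\cd(\emptyset) = 0$. Our reference for
positivity and for Castelnuovo--Mumford regularity is~\cite{La}. We will
use the following two results.

\medskip

\noindent
\emph{Siu's criterion} (\cite[Thm.~2.2.15]{La}). If $L$, $F$ are nef
$\bQ$-divisors on a projective variety of dimension $n$, and
$(L^n) > n (L^{n-1} \cdot F)$, then $L - F$ is big.

\medskip

\noindent
\emph{Fujita's vanishing theorem} (\cite{Fu}). Let $A$ be an ample divisor
and $\cF$ a coherent sheaf on a projective scheme over an algebraically
closed field. There exists $k_0$ such that $H^i(\cF(kA + N)) = 0$ for
all $i > 0$, $k \geq k_0$ and all nef divisors $N$.

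\medskip

Let $S$ be a projective variety of dimension $s$, equipped with a nef
divisor $D$. The \emph{numerical dimension} $\nu(S) = \nu(S,D)$ is the
largest dimension of a subvariety of $S$ on which $D$ is big (any divisor
is big on a point). We call
\[ \df(S) := s - \nu(S) \]
the \emph{defect} of $S$. Pull-backs of divisors are denoted by the same
letter.

\begin{lemma}\label{lem:num}
{\rm (i)} Let $A$ be an ample divisor on $S$, and $0 \leq k \leq s$. Then
$(D^k \cdot A^{s-k})$ is positive if $k \leq \nu(S)$, and zero otherwise.

{\rm (ii)} If $S' \to S$ is a surjective morphism of projective varieties,
then $\nu(S') = \nu(S)$.
\end{lemma}

\begin{proof}
(i) Recall that $D$ is big on a subvariety $T$ of dimension $k$ if and only
if $(D^k \cdot T) > 0$. Every such $T$ is a component of a proper
intersection of $s-k$ members of some $\vert mA \vert$. As $D$ is nef, it
follows that $(D^k \cdot A^{s-k}) > 0$ if and only if $D$ is big on some
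subvariety of dimension $k$. This condition passes from $k$ to $k-1$,
since $mA - D$ is ample for $m \gg 0$.

(ii) The pull-back of $D$ is big on $T' \subset S'$ if and only if $T'$ is
generically finite over its image $T$ and $D$ is big on $T$. Moreover, every
subvariety $T \subset S$ is the image of a subvariety of the same dimension.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $f : W \to T$ be a surjective morphism of projective varieties,
$D$ a nef divisor on $W$, and $F$ the pull-back of an ample divisor on $T$.
Assume that the fibers of $f$ over a dense open subset $T^o$ are varieties
of defect $q \geq 1$. Then $\df(W) \geq q$.

If equality holds and $B$ is an ample divisor on $W$, then there is a
rational number $\eta > 0$ such that $D + \eps B - \eta F$ is big for all
rational numbers $0 < \eps \leq 1$.
\end{lemma}

\begin{proof}
Let $n := \dim(W)$, $c := \dim(T)$ and $k := \nu(W, D + F)$. By
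Lemma~\ref{lem:num}, $D + F$ is big on some component $V$ of a general
complete intersection of dimension $k$, and $V$ meets $f^{-1}(T^o)$.
By Kodaira's lemma, $D + F$ is big on the components of a general fiber of
$V \to f(V)$; hence so is $D$. These components lie in fibers of $f$ over
$T^o$, so their dimension is at most $n - c - q$. Therefore
\[ \nu(W,D) \leq \nu(W, D+F) = k \leq n - q, \]
which is the first assertion.

The inequality $k \leq n - q$ also gives
$(D^j \cdot F \cdot B^{n-1-j}) = 0$ for $j \geq n - q$. So there is
a constant $C > 0$ such that
$((D + \eps B)^{n-1} \cdot F) \leq C \eps^q$ for $0 < \eps \leq 1$.
If $\df(W) = q$, then $(D^{n-q} \cdot B^q) \geq 1$, and hence
$((D + \eps B)^n) \geq \eps^q$. By Siu's criterion, any
$\eta < 1/(nC)$ will do.
\end{proof}

From now on, $X$ denotes a projective variety of dimension $n$, $A$ a very
ample divisor, $D$ an effective divisor, and $Y := X \setminus D$. For any
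coherent sheaf $\cF$ on $X$, we have
\begin{equation}\label{eqn:lim}
H^i(Y,\cF) = \varinjlim_m H^i(X, \cF(mD)).
\end{equation}
Also, $Y \setminus H$ is affine for any ample effective divisor $H$, being
the complement of a Cartier divisor in the affine variety $X \setminus H$.
The next two lemmas are variants of classical arguments
(compare~\cite[Chap.~II, III]{Ha}).

\begin{lemma}\label{lem:cut}
Let $H_1,\ldots,H_q$ be ample effective divisors on $X$ such that
$Y \cap H_1 \cap \cdots \cap H_q$ is affine. Then $\cd(Y) \leq q$.
Moreover, $Y^{\an}$ is a union of $q+1$ Stein open subsets, and
$\acd(Y) \leq q$.
\end{lemma}

\begin{proof}
Consider a closed subset $Z \subset Y$, a coherent sheaf $\cF$ on $Z$,
and the inclusion $j : Z \setminus H_l \to Z$. Since $Z \setminus H_l$ is
affine, $j_* j^* \cF$ has no higher cohomology. The kernel and cokernel of
$\cF \to j_* j^* \cF$ are unions of coherent sheaves supported on
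$Z \cap H_l$. Hence $\cd(Z) \leq \cd(Z \cap H_l) + 1$, and
$\cd(Y) \leq q$ follows by induction.

By a theorem of Siu~\cite{Si}, a closed Stein subspace of a complex space
has a Stein open neighborhood. Such a neighborhood of
$Y \cap H_1 \cap \cdots \cap H_q$, together with the $q$ subsets
$Y \setminus H_l$, covers $Y^{\an}$. Finite intersections of Stein open
subsets are Stein, so the alternating \v{C}ech complex of this covering
computes the cohomology of coherent analytic sheaves.
\end{proof}

Assume now that $D$ is nef. For a closed subset $Z \subset Y$, we set
\[ \delta(Z) := \max_S \, \df(S), \]
where $S$ runs over the closures in $X$ of the subvarieties of $Z$; we also
set $\delta(\emptyset) := 0$.

\begin{lemma}\label{lem:aff}
If $\delta(Z) = 0$, then $Z$ is affine.
\end{lemma}

\begin{proof}
A scheme of finite type is affine if its reduced irreducible components
are affine. By noetherian induction, we may thus assume that $Z = Y$ has
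positive dimension, and that all its proper closed subsets are affine.
Since $D$ is big, there are non-zero sections $\sigma$ of $\cO_X(m_0 D - A)$,
for some $m_0$, and $\tau$ of $\cO_X(A)$. Their product defines a non-zero
regular function $g$ on $Y$.

Let $\cI \subset \cO_X$ be a coherent ideal. By Fujita's theorem, there
exists $k$ such that $H^1(X, \cI(kA + mD)) = 0$ for all $m \geq 0$.
Multiplication by $(\sigma \tau)^k$ on $\cI(mD)$ factors through
$\cI(kA + mD)$. In view of (\ref{eqn:lim}), $g^k$ annihilates $H^1(Y,\cI)$.
But multiplication by $g$ is surjective on this group, because the sheaf
$\cI/g \cI$ on $Y$ has affine support. Thus $H^1(Y,\cI) = 0$, and $Y$ is
affine by Serre's criterion.
\end{proof}

\section{Reduction to an affine variety}
\label{sec:red}

In this section, $D$ is nef. We fix a closed subset $Z \subset Y$ with
\[ q := \delta(Z) \geq 1. \]
Among the closures in $X$ of subvarieties of $Z$, consider those of defect
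$q$, and let $\cM$ be the set of those which are minimal for inclusion.
They all have positive dimension.

\begin{proposition}\label{prop:fam}
The set $\cM$ is contained in a countable union of algebraic families of
subvarieties of positive dimension, each family having dimension at most
$n - 1$.
\end{proposition}

\begin{proof}
Fix a Hilbert polynomial, and consider the open subset of the corresponding
Hilbert scheme of $\overline{Z}$ that parameterizes subvarieties. Let $P$ be
an irreducible component of the closure of $\cM$ in this subset. There are
countably many such $P$, and $\cM \cap P$ is dense in each of them. As
intersection numbers are constant in flat families, the members $S_t$
($t \in P$) all have defect $q$; let $s$ be their dimension. Let $V$ be the
closure of their union. This is a subvariety of $\overline{Z}$ which meets
$Y$, so that $\df(V) \leq q$. Set $c := \dim(V) - s$. We will show that
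$\dim(P) \leq c$. This is clear if $c = 0$, and we assume that $c \geq 1$.

Choose a projective resolution of singularities $\tV \to V$, and a dense
open subset $\Omega \subset \tV$ which is mapped isomorphically onto an open
subset of $V \cap Y$. After shrinking $P$, the strict transforms $\tS_t$ of
the $S_t$ form a flat family of subvarieties of $\tV$, all meeting $\Omega$.
For a divisor $E$ on $\tV$, the number
\[ \beta(E) := (E \cdot D^{s-q} \cdot A^{q-1} \cdot \tS_t) \]
does not depend on $t$. If $E$ is effective, then it does not contain the
general $\tS_t$, and hence $\beta(E) \geq 0$. Also, $\beta(D) = 0$ since
$\nu(S_t) = s - q$.

By cutting $P$ with general hyperplanes, we find an irreducible locally
closed subset $T^o \subset P$ of dimension $c$ such that the $\tS_u$
($u \in T^o$) still cover a dense subset of $\tV$. Let $T \subset \bP^N$ be a
projective closure of $T^o$, and $W \subset T \times \tV$ the closure of the
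total space of this subfamily, with projections
\[ f : W \longrightarrow T, \qquad g : W \longrightarrow \tV. \]
Then $W$ is a variety, $g$ is surjective and generically finite, and
$f^{-1}(u) = \tS_u$ for $u \in T^o$. By Lemma~\ref{lem:num}, these fibers
have defect $q$, and $\df(W) = \df(V) \leq q$. So we are in the equality case
of Lemma~\ref{lem:fib}.

Let $F$ be the pull-back to $W$ of a hyperplane section of $T$. The linear
form $E \mapsto \beta(g_* E)$ on divisor classes of $W$ is non-negative on
effective divisors, and vanishes on $D$. Applying it to the big classes
$D + \eps B - \eta F$ and letting $\eps \to 0$, we obtain
\begin{equation}\label{eqn:beta}
\beta(g_* F) = 0.
\end{equation}

Let $\Omega' \subset \Omega$ be a dense open subset over which $g$ is finite,
and which does not meet $g(f^{-1}(T \setminus T^o))$. Take $t \in \cM \cap P$
such that $\tS_t$ meets $\Omega'$; these points $t$ are dense in $P$. Choose
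$x \in \tS_t \cap \Omega'$, and $u \in T^o$ such that $x \in \tS_u$. We claim
that
\begin{equation}\label{eqn:inc}
\tS_t \subset g(F)
\end{equation}
whenever $F$ comes from a hyperplane section through $u$.

Indeed, $g_* F$ is an effective divisor on the smooth variety $\tV$, and it
contains $x$ because $g$ is finite over $x$. If it does not contain $\tS_t$,
then it cuts out on $\tS_t$ an effective cycle of dimension $s-1$, with a
component $R$ through $x$. Since $D$ and $A$ are nef, (\ref{eqn:beta}) yields
\[ (D^{s-q} \cdot A^{q-1} \cdot R) = 0. \]
The image $R'$ of $R$ in $X$ is birational to $R$ and meets $Y$. By
Lemma~\ref{lem:num}, we have $\nu(R') \leq s - q - 1$, that is,
$\df(R') \geq q$. This contradicts the minimality of $S_t$, and proves
(\ref{eqn:inc}).

Now let $y$ be any point of $\tS_t \cap \Omega'$. The set $f(g^{-1}(y))$ is
finite and non-empty. If it did not contain $u$, some hyperplane through $u$
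would avoid it, contrary to (\ref{eqn:inc}). Thus $y \in \tS_u$. It follows
that $\tS_t = \tS_u$, and hence $t = u \in T^o$. So $T^o$ is dense in $P$,
and $\dim(P) = c$.
\end{proof}

\begin{proposition}\label{prop:ber}
For a very general $H \in \vert nA \vert$, we have
$\delta(Z \cap H) \leq q - 1$.
\end{proposition}

\begin{proof}
Any $n+1$ distinct points impose independent conditions on $\vert nA \vert$.
So the divisors containing a given subvariety of positive dimension form a
linear subspace of codimension at least $n + 1$. By
Proposition~\ref{prop:fam}, a very general $H$ contains no element of $\cM$.
But if the closure of a subvariety of $Z$ has defect $q$, then it contains an
element of $\cM$.
\end{proof}

Starting from $Z = Y$, we apply this repeatedly and conclude with
Lemma~\ref{lem:aff}:

\begin{corollary}\label{cor:up}
There exist ample effective divisors $H_1, \ldots, H_{\delta(Y)}$ on $X$
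such that $Y \cap H_1 \cap \cdots \cap H_{\delta(Y)}$ is affine.
\end{corollary}

\section{The cohomology of the complement of a nef divisor}
\label{sec:low}

We still assume that $D$ is nef, and show that the defect is detected both
by coherent and by singular cohomology. We need two lemmas, which hold over
any algebraically closed field. The first one is a weak Morse inequality.

\begin{lemma}\label{lem:morse}
Let $Z_0$ be a projective scheme and $A$ a very ample divisor on it. For
$i \geq 0$, let $Z_{i+1}$ be cut out on $Z_i$ by a member of $\vert A \vert$
containing no associated point of $Z_i$. Let $N$ be a divisor whose
restriction to each $Z_i$ has no higher cohomology. Then
\[ h^i(Z_0, N - lA) \leq l^i \, \chi(Z_i, N) \]
for all $i \geq 0$ and $l \geq 0$ (with the convention $0^0 = 1$).
\end{lemma}

\begin{proof}
For $i = 0$, note that $\cO(N - lA)$ is a subsheaf of $\cO(N)$. For
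$i \geq 1$, we have $h^i(Z_0,N) = 0$ and
\[ h^i(Z_0, N - (l'+1)A) \leq
h^i(Z_0, N - l'A) + h^{i-1}(Z_1, N - l'A). \]
Sum over $0 \leq l' < l$, and use induction on $i$.
\end{proof}

The second one is a special case of a construction of Arapura~\cite{Ar}.

\begin{lemma}\label{lem:frob}
Let $X$ be a projective scheme of dimension $n \geq 1$ in positive
characteristic, and $A$ a very ample divisor such that $H^i(X,kA) = 0$ for
all $i, k \geq 1$. Let $\cE_0$ be the direct image of $\cO_X$ under a power
of the absolute Frobenius morphism. Then there are exact sequences
\[ 0 \longrightarrow \cE_j \longrightarrow \cP_j
\longrightarrow \cE_{j-1} \longrightarrow 0 \quad (j \geq 1), \]
where $\cP_j$ is a finite direct sum of copies of $\cO_X(-j(n+1)A)$.
\end{lemma}

\begin{proof}
By the projection formula, $\cE_0$ is $(n+1)$-regular. If a coherent sheaf
$\cE$ is $r$-regular, then the evaluation map
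$H^0(\cE(rA)) \otimes \cO_X(-rA) \to \cE$ is surjective, and it suffices to
check that its kernel $\cK$ is $(r+n+1)$-regular. We have
$H^1(\cK((r+n)A)) = 0$, since $H^1(X,nA) = 0$ and the multiplication
$H^0(\cE(rA)) \otimes H^0(X,nA) \to H^0(\cE((r+n)A))$ is surjective. For
$2 \leq i \leq n$, the group $H^i(\cK((r+n+1-i)A))$ vanishes since
$H^{i-1}(\cE((r+n+1-i)A))$ and $H^i(X,(n+1-i)A)$ do.
\end{proof}

We return to the complex variety $Y = X \setminus D$.

\begin{proposition}\label{prop:low}
We have $\cd(Y) \geq \delta(Y)$.
\end{proposition}

\begin{proof}
The cohomological dimension of a subvariety of $Y$ is at most $\cd(Y)$. So it
is enough to show that $\cd(Y) \geq q := \df(X)$. Write $\nu := n - q$. The
assertion is clear if $q = 0$, and also if $\nu = 0$, since then $D = 0$ and
$Y$ is projective. We assume that $q, \nu \geq 1$ and $\cd(Y) < q$, and
derive a contradiction. Replacing $A$ with a multiple, we may assume that
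\begin{equation}\label{eqn:serre}
H^i(X,kA) = 0 \quad (i,k \geq 1).
\end{equation}
We will use an integer $\lambda \geq 1$ and a rational number
$0 < \eps \leq 1$, to be specified at the end.

\medskip

\emph{Step 1: reduction to positive characteristic.} Let
\[ \cG := \bigoplus_{j=1}^n \cO_X(-(j(n+1)+1)A). \]
By (\ref{eqn:lim}), there are integers
$\lambda = m_0 < m_1 < \cdots < m_n =: \mu$ such that the natural maps
\begin{equation}\label{eqn:zero}
H^i(X,\cG(m_l D)) \longrightarrow H^i(X,\cG(m_{l+1}D))
\quad (i \geq q, \ 0 \leq l < n)
\end{equation}
are zero. These integers depend on $\lambda$, but not on $\eps$.

Spread out $X$, $D$ and $A$ over a finitely generated subring of $\bC$.
After localizing this ring, we may assume that $X$ and $D$ are flat, that $A$
is relatively very ample and $\mu D + \eps A$ is relatively ample, and that
any given finite set of line bundles has free cohomology modules which
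commute with base change. We now pass to the geometric fiber at a closed
point, of characteristic $p > 0$, and keep the same notation. The maps
(\ref{eqn:zero}) are still zero. Also, (\ref{eqn:serre}) still holds for
$k \leq n$, hence for all $k$ by regularity. The intersection numbers of $D$
and $A$ are unchanged:
\begin{equation}\label{eqn:int}
(D^a \cdot A^{n-a}) > 0 \ \text{ for } a \leq \nu, \qquad
(D^a \cdot A^{n-a}) = 0 \ \text{ for } a > \nu.
\end{equation}
The divisor $D$ may no longer be nef, but this will not be needed.

\medskip

\emph{Step 2: the Frobenius morphism.} Let $k$ be a power of $p$, and let
$\cE_j$, $\cP_j$ be the sheaves of Lemma~\ref{lem:frob} for the
corresponding power of Frobenius. We claim that the map
\[ H^{q+j}(X, \cE_j(m_0 D - A)) \longrightarrow
H^{q+j}(X, \cE_j(m_{n-j} D - A)) \]
is zero for $0 \leq j \leq n$. This holds for $j = n$, as $q + n > n$. Assume
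it for some $j \geq 1$, and take a class in
$H^{q+j-1}(\cE_{j-1}(m_0 D - A))$. Its image in
$H^{q+j-1}(\cE_{j-1}(m_{n-j} D - A))$ has zero coboundary, and hence lifts to
$H^{q+j-1}(\cP_j(m_{n-j} D - A))$. By (\ref{eqn:zero}), this lift becomes
zero when $m_{n-j}$ is replaced with $m_{n-j+1}$. The claim follows by
descending induction.

By the projection formula, the case $j = 0$ says that the map
\[ H^q(X, k \lambda D - kA) \longrightarrow H^q(X, k \mu D - kA) \]
is zero. The quotient of these two line bundles has a filtration with
subquotients $\cO_D(jD - kA)$, where $k \lambda < j \leq k \mu$. Therefore
\begin{equation}\label{eqn:ineq}
h^q(X, k \lambda D - kA) \leq
\sum_{k\lambda < j \leq k \mu} h^{q-1}(D, jD - kA).
\end{equation}

\medskip

\emph{Step 3: asymptotic estimates.} We let $k \to \infty$ through powers
of $p$. Set $e := \lceil k \eps \rceil$, and for $0 \leq j \leq k \mu$ write
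\[ jD - kA = N_j - lA, \qquad N_j := jD + 2eA, \qquad
l := k + 2e \leq 3k. \]
The divisor $jD + eA$ is a non-negative combination of $\mu D + \eps A$ and
$A$, hence is nef. Fix sequences of subschemes as in Lemma~\ref{lem:morse},
starting from $X$ and from $D$. By Fujita's theorem, for $k \gg 0$ none of
the $N_j$ has higher cohomology on any of these subschemes. So
Lemma~\ref{lem:morse} and the asymptotic Riemann--Roch formula give,
uniformly in $j$,
\begin{align}
h^i(X, jD - kA) &\leq (3k)^i \, (N_j^{n-i} \cdot A^i) + O(k^{n-1}),
\label{eqn:X} \\
h^{q-1}(D, jD - kA) &\leq
(3k)^{q-1} (N_j^{\nu} \cdot A^{q-1} \cdot D) + O(k^{n-2}).
\label{eqn:D}
\end{align}
Below, $C$ denotes constants which depend only on $n$ and on the numbers
(\ref{eqn:int}), and $C_\lambda$ denotes constants which may also depend on
$\lambda$ and $\mu$. They do not depend on $\eps$ or $p$.

When the intersection number in (\ref{eqn:D}) is expanded, the only term
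without a factor $e$ is $j^{\nu} (D^{\nu+1} \cdot A^{q-1})$, which is zero.
Together with (\ref{eqn:ineq}), this yields
\begin{equation}\label{eqn:upper}
h^q(X, k \lambda D - kA) \leq C_\lambda \eps k^n + O(k^{n-1}).
\end{equation}

Next, take $j = k \lambda$ in (\ref{eqn:X}). If $i < q$, then $n - i > \nu$
and again every non-zero term has a factor $e$; thus the right-hand side is
at most $C_\lambda \eps k^n + O(k^{n-1})$. If $i > q$, then
$n - i \leq \nu - 1$ and the right-hand side is at most
$C \lambda^{\nu - 1} k^n + O(k^{n-1})$. Finally, (\ref{eqn:int}) gives
\[ (-1)^q \chi(X, k \lambda D - kA) \geq
\Big( \frac{\lambda^{\nu}}{\nu! \, q!} - C \lambda^{\nu-1} \Big) k^n
+ O(k^{n-1}). \]
Since $h^q \geq (-1)^q \chi - \sum_{i \neq q} h^i$, we may compare these
estimates with (\ref{eqn:upper}) and let $k \to \infty$. We obtain
\[ \frac{\lambda^{\nu}}{\nu! \, q!} \leq
C \lambda^{\nu - 1} + C_\lambda \eps. \]
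This is false if we choose first $\lambda$ large enough, and then $\eps$
small enough.
\end{proof}

For singular cohomology, we use a consequence of mixed Hodge theory.

\begin{lemma}\label{lem:del}
Let $M$ be a smooth projective variety, and $E$ a divisor with simple normal
crossings. If a class in $H^i(M,\bQ)$ restricts to zero on each component of
$E$, then it lies in the image of $H^i_c(M \setminus E, \bQ)$.
\end{lemma}

\begin{proof}
By~\cite[Prop.~8.2.7]{De}, the pull-backs from $H^i(M,\bQ)$ to $E$ and to
the normalization of $E$ have the same kernel. Now use the exact sequence of
the pair $(M,E)$.
\end{proof}

\begin{proposition}\label{prop:top}
The class $c_1(A)^{\delta(Y)}$ is non-zero in $H^{2 \delta(Y)}(Y,\bQ)$.
\end{proposition}

\begin{proof}
We may assume that $q := \delta(Y)$ is positive. Let $S$ be a subvariety of
defect $q$ meeting $Y$, and $\nu := \nu(S)$. Choose a projective resolution
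$\tS \to S$ on which the support $E$ of $D$ has simple normal crossings, and
an ample divisor $B$ on $\tS$. By Lemma~\ref{lem:num}, we have
$(D^{\nu + 1} \cdot B^{q-1}) = 0$. Since $D$ is nef and effective, it follows
that $(D^{\nu} \cdot B^{q-1} \cdot E_i) = 0$ for each component $E_i$ of $E$.

For $\eps > 0$, let $\omega_\eps$ be a K\"ahler form on $E_i$ representing
$c_1(D + \eps B)$. The forms $\omega_\eps^{\nu}$ are positive, and their
masses $((D + \eps B)^{\nu} \cdot B^{q-1} \cdot E_i)$ tend to $0$. So they
tend to $0$ as currents, and $c_1(D)^{\nu}$ restricts to zero on $E_i$. By
Lemma~\ref{lem:del}, this class lifts to some
$\gamma \in H^{2\nu}_c(\tS \setminus E, \bQ)$. Then
\[ \int_{\tS \setminus E} \gamma \cup c_1(A)^q
= (D^{\nu} \cdot A^q \cdot S) > 0. \]
Thus $c_1(A)^q$ has a non-zero pull-back under $\tS \setminus E \to Y$.
\end{proof}

\section{The main results}
\label{sec:fin}

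\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:num}}

Let $q$ be the smallest number of ample effective divisors whose intersection
with $Y$ is affine. By Proposition~\ref{prop:low}, Lemma~\ref{lem:cut} and
Corollary~\ref{cor:up}, we have
\[ \delta(Y) \leq \cd(Y) \leq q \leq \delta(Y). \]
So these numbers are equal, and Lemma~\ref{lem:cut} provides a covering of
$Y^{\an}$ by $\cd(Y) + 1$ Stein open subsets. This proves
Theorem~\ref{thm:num}, and the inequality $\acd(Y) \leq \cd(Y)$.

If $Y$ is smooth, then the holomorphic de Rham complex is a resolution of the
constant sheaf by coherent sheaves in degrees $0,\ldots,n$. Hence
$H^i(Y,\bC) = 0$ for $i > n + \acd(Y)$. On the other hand,
$H^{2\cd(Y)}(Y,\bC) \neq 0$ by Proposition~\ref{prop:top}. Thus
$2 \cd(Y) \leq n + \acd(Y)$.

For the converse, recall that Serre's Stein surface $\Sigma$ is the
complement of a section of self-intersection $0$ in a ruled surface
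$\overline{\Sigma}$ over an elliptic curve $\Gamma$. This section is nef.
Given $0 \leq a \leq c \leq (n+a)/2$, set $b := c - a$ and
$m := n + a - 2c$, and consider
\[ Y := \bP^a \times \Sigma^b \times \bA^m \subset
X := \bP^a \times \overline{\Sigma}^b \times \bP^m. \]
Then $\dim(Y) = n$. The sum $D$ of the pull-backs of the boundaries of the
factors is nef, and $D^{b+m+1}$ is numerically trivial. So
$\cd(Y) \geq \df(X) \geq a + b = c$. Equality holds, because $Y$ is affine
over $\bP^a \times \Gamma^b$. Finally, $Y^{\an}$ contains $\bP^a$ and is a
union of $a+1$ Stein open subsets, so that $\acd(Y) = a$. \qed

\begin{remark}
Smoothness was only used to bound the degrees in which $H^*(Y,\bC)$ is
non-zero. Thus $\acd(Y) \leq \cd(Y)$ holds for every variety with a nef
boundary. Moreover, a Stein space of dimension $n$ has no complex cohomology
in degrees greater than $n$ (see~\cite{Na}). So the bound $\cd(Y) \leq n/2$
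holds for singular Stein varieties with a nef boundary as well.
\end{remark}

\subsection{Arbitrary boundaries}

On a surface, the Zariski decomposition produces nef divisors supported on
the boundary. This leads to the following result, where no nefness is assumed.

\begin{theorem}\label{thm:gen}
Let $Y$ be a smooth quasi-projective Stein variety of dimension $n \geq 3$.
Then $\cd(Y) \leq n - 2$.
\end{theorem}

\begin{proof}
Write $Y = X \setminus D$, where $X$ is smooth and projective, and
$D = \sum D_i$ has simple normal crossings. Given ample $\bQ$-divisors
$A_1, \ldots, A_{n-2}$, consider the bilinear form
\[ Q(E,E') := (E \cdot E' \cdot A_1 \cdots A_{n-2}) \]
on the $\bQ$-divisors supported on $D$. Let $S$ be a general complete
intersection of very ample multiples of the $A_j$. Then $S$ is a smooth
surface, $S \cap Y$ is Stein, and the $C_i := D_i \cap S$ are irreducible
curves whose intersection form is a positive multiple of $Q$. By
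Lemma~\ref{lem:cut}, it suffices to choose the $A_j$ so that $S \cap Y$ is
affine.

The form $Q$ is never negative definite. Otherwise, the $C_i$ could be
contracted to finitely many points of a normal compact complex surface,
by~\cite{Gr}. All holomorphic functions on $S \cap Y$ would extend to this
surface, and hence be constant.

We claim that $Q$ takes a positive value for a suitable choice of the $A_j$.
Start with $A_j = A$ for all $j$, and suppose that $Q$ is negative
semi-definite. Then its kernel contains some $E \neq 0$. Replacing the
coefficients of $E$ with their absolute values does not decrease $Q(E,E)$,
so we may assume that $E$ is effective. For each $i$, we have
$(E \cdot D_i \cdot A^{n-2}) = 0$. Hence the $D_i$ which are not components
of $E$ are disjoint from $E$. Moreover, the Hodge index theorem on $D_i$ gives
\[ (E^2 \cdot D_i \cdot A^{n-3}) \leq 0, \]
with equality if and only if $c_1(E)$ restricts to zero in $H^2(D_i,\bQ)$.
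Thus $(E^3 \cdot A^{n-3}) \leq 0$. If equality holds, then $c_1(E)$ restricts
to zero on every $D_i$. By Lemma~\ref{lem:del}, this non-zero class then lifts
to $H^2_c(Y,\bQ) \cong H_{2n-2}(Y,\bQ)$. But the latter group is zero, as $Y$
is Stein and $2n - 2 > n$. Therefore $(E^3 \cdot A^{n-3}) < 0$. Replacing
$A_{n-2}$ with $A - \eps E$ for a small $\eps > 0$, we get
$Q(E,E) = - \eps (E^3 \cdot A^{n-3}) > 0$. This proves the claim.

For this choice of the $A_j$, some divisor on $S$ supported on $\bigcup C_i$
has positive self-intersection. As above, we may take it effective, and then
it is big. The positive part of its Zariski decomposition is a nef and big
effective $\bQ$-divisor $P$ supported on $\bigcup C_i$. This union is
connected, because $H^1_c(S \cap Y, \bQ) \cong H_3(S \cap Y,\bQ) = 0$. If it
is larger than the support of $P$, then some $C_i$ outside this support
satisfies $(P \cdot C_i) > 0$, and $P + \eps C_i$ is nef and big for small
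$\eps > 0$. Repeating this, we may assume that the support of $P$ is
$\bigcup C_i$. Since $S \cap Y$ contains no complete curve, $P$ has positive
degree on every curve of $S$ that meets $Y$. By Lemma~\ref{lem:aff},
$S \cap Y$ is affine.
\end{proof}

A non-complete variety of dimension $n$ has cohomological dimension at most
$n-1$, by Lichtenbaum's theorem (see~\cite[Chap.~III]{Ha}). Together with
Theorem~\ref{thm:gen} and the examples of Theorem~\ref{thm:main}, this gives:

\begin{corollary}
For $n \leq 4$, the largest cohomological dimension of a smooth
quasi-projective Stein variety of dimension $n$ is $\lfloor n/2 \rfloor$.
\end{corollary}

Theorem~\ref{thm:gen} is not a special case of Theorem~\ref{thm:main},
because of the following example, which is due to Neeman~\cite{Ne}.

\begin{example}
Let $Y$ be the complement of the zero section in the restriction to $\Sigma$
of an ample line bundle on $\overline{\Sigma}$. Then $Y$ is a smooth
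quasi-affine threefold. It is Stein since $\Sigma$ is Stein, and it is not
affine since $\Sigma$ is not. By Theorem~\ref{thm:gen}, $\cd(Y) = 1$.
However, $Y$ has no nef boundary. Indeed, the regular functions on $Y$
separate points, so such a boundary would be big on every subvariety meeting
$Y$, and $Y$ would be affine by Lemma~\ref{lem:aff}.
\end{example}

\end{document}
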